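# Stationary solutions of linear stochastic delay equations with an arbitrary finite delay measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basse-O'Connor, Nielsen, Pedersen and Rohde proved that $dX_t=(\eta*X)_t\,dt+dZ_t$ has a unique integrable stationary solution if the noise $Z$ is integrable, $\eta$ has a second moment, and there are no imaginary characteristic roots. We remove the moment condition on $\eta$, show that the root condition is then necessary and sufficient for well-posedness, and extend the result to noises without a mean. Our main theorem drops the root condition too. For every finite $\eta$ and every integrable Lévy or Lévy-driven moving average noise, it gives a necessary and sufficient condition for an integrable stationary solution to exist, and describes all such solutions. A counterexample shows that our uniqueness classes have optimal exponents.

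## 1. Setting and results

Let $\eta$ be a finite real $d\times d$ matrix measure on $[0,\infty)$. For a matrix measure $\mu$, write $|\mu|$ for its variation in operator norm, and put
$$(\mu*X)_t=\int\mu(dv)X_{t-v},\qquad \hat\mu(y)=\int e^{-iyv}\mu(dv),\qquad H(y)=iyI-\hat\eta(y).$$

Processes are indexed by $\mathbb R$, jointly measurable, and identified up to modification. A *noise* is an $\mathbb R^d$-valued process $Z$ with stationary increments and $Z_0=0$. A *stationary solution* is a strictly stationary process $X$ such that $|X|$ and $|\eta|*|X|$ are a.s. locally integrable and
$$X_t-X_s=\int_s^t(\eta*X)_u\,du+Z_t-Z_s\quad\text{a.s., for each }s<t.\tag{1}$$
We do not require $X$ to be adapted, or to be a function of $Z$. The *homogeneous equation* is (1) with $Z=0$.

### Previous results

The best general theorem I know is [1, Theorem 2.4], extended to $d>1$ in [2, Theorem 3.1]:

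> If $\int v^2|\eta|(dv)<\infty$, $\det H$ has no real zero, and $Z$ is integrable, then (1) has a unique integrable stationary solution.

It is noted in [2, §4.3] that noises without a first moment had not been treated in this generality. The following special cases are also known.

- For scalar, compactly supported $\eta$ and Lévy noise, Gushchin and Küchler [8] characterized the existence of causal stationary solutions. Their noise needs only a logarithmic moment. Guinea Juliá and Roux [7] study finitely many point delays with fractional Brownian noise.
- Davis, Nielsen and Rohde [4] solved a fractional family that includes equations (1) with $H(0)=0$. Their uniqueness statement is in $L^2$. They remark that stable noise requires another notion and proof of uniqueness.
- Nielsen [11] studied solutions with stationary increments when $\det H(0)=0$.

### No real zeros

For $0<p\le1$ put
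$$N_p(\mu)=\sum_{n\in\mathbb Z}|\mu|([n,n+1))^p,\qquad M_p(X)=E\Big(\int_0^1|X_t|\,dt\Big)^p.$$
Every finite measure has $N_1<\infty$. For stationary $X$, $M_1(X)=E|X_0|$. An integrable process with stationary increments is $L^1$-continuous and grows at most linearly in $L^1$ [3, Corollary A.3]. Hence every integrable noise has $M_1(Z)<\infty$.

**Theorem 1.**

(a) *Let $0<p\le1$. Suppose that $N_p(\eta)<\infty$ and that $\det H$ has no real zero. Then for every noise with $M_p(Z)<\infty$, equation (1) has exactly one stationary solution with $M_p(X)<\infty$.*

(b) *Suppose that $\det H$ has a real zero. Then there is an integrable noise for which (1) has no integrable stationary solution. Moreover, the homogeneous equation has a nonzero bounded stationary solution.*

For $p=1$, this is the theorem of [1, 2] with no moment assumption on $\eta$, together with its converse. For $p<1$ it covers, for example, Lévy noises with $E|Z_1|^p<\infty$, since these satisfy $E\sup_{0\le t\le1}|Z_t|^p<\infty$ [13, Theorem 25.18].

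### Arbitrary zeros

Let $L$ be a centered integrable two-sided Lévy process in $\mathbb R^k$, with Gaussian covariance $\Sigma$ and Lévy measure $\nu$. Without loss of generality $L$ is *nondegenerate*: $a\cdot L_1$ is not a.s. zero for any $a\ne0$. Let $\mathbb L$ be the space of functions $g:\mathbb R\to\mathbb R^{d\times k}$ with
$$\int_{\mathbb R}\Big(\operatorname{tr}\big(g(t)\Sigma g(t)^{\mathsf T}\big)+\int\big(|g(t)x|^2\wedge|g(t)x|\big)\,\nu(dx)\Big)dt<\infty.$$
As in [1], consider noises of the form
$$Z_t=bt+\int[\theta(t-u)-\theta(-u)]\,dL_u,\tag{2}$$
where $b\in\mathbb R^d$, $\theta$ is locally integrable, and $\theta(t+\cdot)-\theta(\cdot)\in\mathbb L$ for all $t$. This class contains all integrable Lévy processes, fractional Brownian motions and fractional Lévy processes.

**Theorem 2 (main theorem).** *Let $\eta$ be any finite matrix measure on $[0,\infty)$, and let $Z$ be as in (2). Then (1) has an integrable stationary solution if and only if both of the following hold.*

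(i) *$\eta([0,\infty))\,m+b=0$ for some $m\in\mathbb R^d$.*

(ii) *The deterministic equation $g'=\eta*g+\theta'$, in the sense of distributions, has a solution $g\in\mathbb L$.*

*In that case $g$ is unique, and the integrable stationary solutions are exactly the processes*
$$X_t=m+\int g(t-u)\,dL_u+Y_t,\tag{3}$$
*where $m$ satisfies (i) and $Y$ is a centered integrable stationary solution of the homogeneous equation that is independent of $Z$. In particular, for each such $m$ there is exactly one $\sigma(Z)$-measurable stationary solution with mean $m$.*

Sufficiency is a Fubini argument. The substance is necessity: no nonlinear functional of the noise, and no extra randomness, can produce a solution when the moving average fails to exist. Since solutions are only assumed integrable, $L^2$ spectral theory does not give this even for Brownian noise.

**Corollary 3.** *Let $Z_t=bt+BL_t$, with $B$ a $d\times k$ matrix. An integrable stationary solution exists if and only if (i) holds, $H^{-1}B\in L^2(\mathbb R)$, and the function $g$ with $\hat g=H^{-1}B$ satisfies*
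$$\int_{\mathbb R}\int_{|x|>1}\big(|g(t)x|^2\wedge|g(t)x|\big)\,\nu(dx)\,dt<\infty.\tag{4}$$
*For $d=1$ and nondeterministic $Z$ this gives the following.*

(a) *If $Z$ is centered with finite variance, existence is equivalent to $\int|H|^{-2}<\infty$.*

(b) *If $Z$ is symmetric $\alpha$-stable, $1<\alpha<2$, existence is equivalent to $1/H$ being the Fourier transform of an $L^\alpha$ function.*

(c) *If $\int v^{1/2}|\eta|(dv)<\infty$, existence is equivalent to $H$ having no real zero. The exponent $1/2$ cannot be lowered.*

### Sharpness

**Theorem 4.** *Let $0<p\le1$. There is a finite scalar $\eta$ with $\operatorname{Re}H\ge1$ and $N_q(\eta)<\infty$ for all $q\in(p,1]$, whose homogeneous equation has a nonzero stationary solution $Y$ with smooth paths and with $M_r(Y)<\infty$ for all $r\in(0,p]\cap(0,1)$.*

Thus $N_p$ cannot be replaced in Theorem 1(a) by $N_q$ for any $q>p$. The case $p=1$ shows that, for general finite $\eta$, integrability of the solution cannot be relaxed to finiteness of $M_r$ for all $r<1$.

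Theorem 2 concerns only noises of the form (2), and our results do not contain the logarithmic-moment result of [8] for compactly supported $\eta$.

## 2. Reduction to a convolution equation

We identify integrable functions with the measures they define. Subadditivity of $x\mapsto x^p$ shows that $N_p$ and $M_p$ are subadditive and that $|\mu|(\mathbb R)^p\le N_p(\mu)$. The sum of two unit intervals is covered by two unit intervals, so for stationary $X$,
$$N_p(\mu*\mu')\le2N_p(\mu)N_p(\mu'),\qquad M_p(|\mu|*|X|)\le2N_p(\mu)M_p(X).\tag{5}$$
When the last bound is finite, $(\mu*X)_t$ converges absolutely a.s. for almost every $t$, hence for every $t$ by stationarity. It defines a stationary process. These bounds justify the uses of Fubini's theorem below.

Put $\gamma(t)=e^{-t}1_{t\ge0}$ and
$$\kappa=\gamma*(\eta+I\delta_0),\qquad \mu_\eta=I\delta_0-\kappa,\qquad U_t=\int_0^\infty e^{-u}(Z_t-Z_{t-u})\,du.$$
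Here $U$ is the quasi Ornstein–Uhlenbeck process of [3]. We have $\kappa\in L^1\cap L^\infty$ and $\hat\mu_\eta(y)=H(y)/(1+iy)$.

**Lemma 5.** *Suppose that $N_p(\eta)$ and $M_p(Z)$ are finite. Then $U$ is stationary, $M_p(U)<\infty$, and $\sigma(U)=\sigma(Z)$ up to null sets. A stationary $X$ with $M_p(X)<\infty$ solves (1) if and only if $\mu_\eta*X=U$.*

*Proof.* Integrating $|Z_{1/2}|\le|Z_t|+|Z_t-Z_{1/2}|$ over $t\in[\frac12,1]$ gives $E|Z_{1/2}|^p<\infty$. By stationarity of the increments, $E(\int_n^{n+1}|Z_t|dt)^p\le C(1+|n|)$. So $U=Z-\gamma*Z$ is well defined and $M_p(U)<\infty$. It is stationary because $Z$ has stationary increments. Since $(\gamma*Z)'=U$,
$$U_t-U_s=-\int_s^tU_u\,du+Z_t-Z_s.$$
In particular $\sigma(U)=\sigma(Z)$.

The process $V=\kappa*X=\gamma*(\eta*X+X)$ satisfies $V'=\eta*X+X-V$. Hence $D=X-V-U$ satisfies
$$D_t-D_s+\int_s^tD_u\,du=X_t-X_s-\int_s^t(\eta*X)_u\,du-(Z_t-Z_s).$$
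So $D=0$ implies (1). Conversely, (1) implies $D_t=e^{s-t}D_s$ a.s. for $s<t$. The family $(D_s)$ is bounded in probability, being a sum of three stationary processes. Letting $s\to-\infty$ gives $D_t=0$. ∎

## 3. Proof of Theorem 1

For $p=1$ the next lemma is Wiener's lemma, whose use for deterministic Volterra equations is classical [6]. For $p<1$ it is a continuous version of Żelazko's $\ell^p$ theorem [14]. We include a proof by Newman's method [10].

**Lemma 6.** *Let $f\in L^1(\mathbb R)$ satisfy $N_p(f)<\infty$, and suppose that $1+\hat f$ has no real zero. Then $\delta_0+f$ has a convolution inverse with finite $N_p$.*

*Proof.* By the Riemann–Lebesgue lemma there is $a\ge2$ with $|1+\hat f|\ge2/a$. Choose $f_0\in C_c^\infty$ such that $r=f_0-f$ satisfies $2N_p(r)<a^{-p}$. Then $|\hat r|<1/a$, so $|1+\hat f_0|\ge1/a$.

Let $s_n$ be the Schwartz function with $\hat s_n=(1+\hat f_0)^{-n}-1$, and fix an integer $K>1/p$. By the chain rule, $\hat s_n$ and its first $K$ derivatives have $L^1$ norms at most $Cn^Ka^n$. Hence
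$$|s_n(t)|\le Cn^Ka^n(1+|t|)^{-K},\qquad N_p(\delta_0+s_n)\le Cn^{Kp}a^{np}.$$
By (5), the series $\sum_{n\ge0}r^{*n}*(\delta_0+s_{n+1})$ converges in $N_p$. Its Fourier transform is
$$\sum_{n\ge0}\hat r^{\,n}(1+\hat f_0)^{-n-1}=(1+\hat f)^{-1}.\qquad∎$$

**Proof of (a).** Computed with convolution as the product, the determinant of $\mu_\eta$ is $\delta_0+f$ with $f$ as in Lemma 6. By Cramer's rule, $\mu_\eta$ has a two-sided convolution inverse $\mu_\eta^{-1}$ with finite $N_p$. By (5),
$$X=\mu_\eta^{-1}*U$$
is the unique stationary process with $M_p(X)<\infty$ and $\mu_\eta*X=U$. Apply Lemma 5. ∎

**Proof of (b).** Let $\det H(y_0)=0$, and choose nonzero $a,v\in\mathbb C^d$ with $a^*H(y_0)=0$ and $H(y_0)v=0$. Let $\Theta$ be uniform on $[0,2\pi)$. Then $\operatorname{Re}(e^{i(y_0t+\Theta)}v)$ is a nonzero bounded stationary solution of the homogeneous equation.

Next take $Z_t=\int_0^t\operatorname{Re}(e^{i(y_0s+\Theta)}a)\,ds$, and suppose that $X$ is an integrable stationary solution. The bounded function $f(t)=E[e^{-i\Theta}X_t]$ satisfies
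$$f'=\eta*f+\tfrac12e^{iy_0t}a.$$
Multiply by $e^{-iy_0t}$ and average over $[0,T]$. With $f_T=T^{-1}\int_0^Te^{-iy_0t}f(t)\,dt$, this gives
$$H(y_0)f_T=\tfrac12a+O\Big(\frac1T+\int\min(1,u/T)\,|\eta|(du)\Big).$$
Multiplying by $a^*$ and letting $T\to\infty$ gives $a=0$, a contradiction. ∎

## 4. Homogeneous solutions do not correlate with independent sequences

A square-integrable stationary sequence with singular spectrum has zero entropy, and zero-entropy systems are disjoint from i.i.d. systems (see [5] for disjointness). The next lemma is an $L^1$ substitute for these classical facts. We prove it directly, by a dimension count and a standard net argument.

**Lemma 7.** *Let $\mu$ be a finite real $d\times d$ matrix measure on $\mathbb R$ with $\det\hat\mu\ne0$ a.e. Let $W:\mathbb R\to L^1(\Omega;\mathbb R^d)$ be bounded and uniformly continuous, with $\mu*W=0$. Fix $T>0$ and $t_1,\dots,t_r\in\mathbb R$, and put*
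$$V_j=(W_{t_1+jT},\dots,W_{t_r+jT}).$$
*Let $\zeta_1,\zeta_2,\dots$ be mutually independent centered variables on $\Omega$ with $|\zeta_j|\le1$. They may depend on $W$ in any way. Then for every bounded Lipschitz $G:\mathbb R^{dr}\to\mathbb R$,*
$$\frac1N\sum_{j=1}^NE[\zeta_jG(V_j)]\longrightarrow0.$$

*Proof.* Write $V=(V_1,\dots,V_N)\in\mathbb R^{drN}$, and let $|\cdot|_1$ denote the $\ell^1$ norm.

**Step 1: low-dimensional approximation.** We claim that for all $\varepsilon,\delta>0$ and all large $N$ there are a deterministic subspace $S\subset\mathbb R^{drN}$ and an $S$-valued random vector $V'$ with
$$\dim S\le\delta N,\qquad E|V-V'|_1\le\varepsilon N.\tag{6}$$

By taking direct sums, it suffices to treat one scalar coordinate $w_t$ of one of the processes $W_{t_i+t}$. Let $\Delta$ be the convolution determinant of $\mu$. Convolving $\mu*W=0$ with the adjugate of $\mu$ gives $\Delta*w=0$.

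Let $K_R$ be the Fejér kernel whose Fourier transform is supported in $[-R,R]$. By uniform continuity, we can fix $R$ so that $\tilde w=K_R*w$ satisfies $\sup_tE|w_t-\tilde w_t|\le\varepsilon/2$.

The set
$$\{Ty\bmod2\pi:\ |y|\le R,\ \hat\Delta(y)=0\}$$
is a compact symmetric null subset of the circle. Choose a smooth, real, even function $\chi(x)=\sum_lc_le^{-ilx}$ on the circle that equals $1$ near this set and vanishes outside finitely many arcs of total length less than $2\pi\delta$. The $c_l$ are real and absolutely summable.

The integrable function $\rho=(\delta_0-\sum_lc_l\delta_{lT})*K_R$ has Fourier transform $(1-\chi(Ty))\hat K_R(y)$. This transform has compact support, and $\hat\Delta$ has no zero on that support. By the local form of Wiener's lemma, $\rho=q*\Delta$ for some $q\in L^1(\mathbb R)$. Hence $\rho*w=0$, that is,
$$\tilde w_{jT}=\sum_lc_l\tilde w_{(j-l)T}.\tag{7}$$

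Let $x=(\tilde w_{jT})_{j=1}^N$, and let $C$ be the circulant matrix given by $(Cx)_j=\sum_lc_lx_{j-l}$, with indices taken modulo $N$. It is diagonalizable with eigenvalues $\chi(2\pi n/N)$, $0\le n<N$. So its rank is at most $\delta N$ for large $N$.

For fixed $l$, at most $\min(|l|,N)$ indices $j\in\{1,\dots,N\}$ have $j-l\notin\{1,\dots,N\}$. By (7) and dominated convergence,
$$E|x-Cx|_1\le2\sup_tE|w_t|\sum_l|c_l|\min(|l|,N)=o(N).$$
Taking the range of $C$ as the subspace and $Cx$ as the approximation proves (6).

**Step 2: a net.** We may assume that $|G|\le1$ and that $G$ is $1$-Lipschitz for $|\cdot|_1$. Put
$$F(v)=\frac1N\sum_{j=1}^N\zeta_jG(v_j).$$
Then $|F|\le1$ and $|F(v)-F(v')|\le|v-v'|_1/N$.

Fix $A>0$ and $\varepsilon,\delta\in(0,1)$, and take $S,V'$ as in (6). By the volume bound, the ball $\{v\in S:|v|_1\le AN\}$ has a deterministic $\varepsilon N$-net $\mathcal N$ with $\#\mathcal N\le(1+2A/\varepsilon)^{\delta N}$. Therefore
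$$|F(V)|\le\frac{|V-V'|_1}N+1_{\{|V'|_1>AN\}}+\varepsilon+\max_{v\in\mathcal N}|F(v)|.$$

For deterministic $v$, Hoeffding's lemma gives $Ee^{\lambda F(v)}\le e^{\lambda^2/(2N)}$ for all real $\lambda$. So the expected maximum is at most $\sqrt{2\log(2\#\mathcal N)/N}$. With $c=\sup_jE|V_j|_1$, Markov's inequality now yields
$$\limsup_{N\to\infty}E|F(V)|\le2\varepsilon+\frac{c+1}A+\sqrt{2\delta\log(1+2A/\varepsilon)}.$$
Let $\delta\to0$, and then $\varepsilon\to0$ and $A\to\infty$. ∎

## 5. Proof of Theorem 2

### 5.1. The linear span of the Lévy process

Let $\mathcal H\subset L^1(\Omega)$ be the closed linear span of the coordinates of the increments of $L$. We use the following known fact (see [12, §3] and [9]):
$$g\mapsto\int g(-u)\,dL_u\quad\text{is a Banach space isomorphism from }\mathbb L\text{ onto }\mathcal H^d.\tag{8}$$

Here are the details for vector-valued $L$. Let $\psi(x)=x^2$ for $|x|\le1$ and $\psi(x)=2|x|-1$ otherwise, and put
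$$\Phi(a)=a^{\mathsf T}\Sigma a+\int\psi(a\cdot x)\,\nu(dx).$$
This function is finite, even and convex, and $\Phi(2a)\le4\Phi(a)$. By nondegeneracy it is positive on the unit sphere, so $\Phi(a)\ge c(|a|^2\wedge|a|)$ for some $c>0$.

The space $\mathbb L$ consists of the matrix functions whose rows lie in the Orlicz space $L^\Phi$. With the Luxemburg norm it is a Banach space, continuously embedded in $L^1+L^2$. Step functions are dense, and translations act isometrically and strongly continuously.

Marcus and Rosiński [9, Theorem 1.1] show that a centered infinitely divisible variable $J$ with Lévy measure $Q\neq0$ and no Gaussian part satisfies $E|J|\asymp\ell$, with absolute constants, where $\ell$ solves
$$\int\big(|x/\ell|^2\wedge|x/\ell|\big)\,Q(dx)=1.$$
For independent centered $J,J'$ we also have $E|J+J'|\asymp E|J|+E|J'|$, which takes care of the Gaussian part. Hence $E|\int f\cdot dL|\asymp\|f\|_\Phi$ for step functions $f$, and (8) follows by completion.

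By (8), stochastic integration commutes with Bochner integration in $\mathbb L$. This is the only stochastic Fubini theorem we need.

### 5.2. Every solution is linear in the noise

Let $\tau_t$ be the isometry of $L^1(\sigma(L))$ induced by $L\mapsto L_{t+\cdot}-L_t$. Let $\mathcal F_T$ be the $\sigma$-field generated by the increments of $L$ within $[-T/2,T/2]$.

**Proposition 8.** *Let $\mu$ be as in Lemma 7, and let $U_t=\tau_tU_0$ with $U_0-EU_0\in\mathcal H^d$. Let $X$ be an integrable stationary process with $\mu*X=U$. Put $\bar X_t=E[X_t\mid\sigma(U)]$ and $Y=X-\bar X$. Then:*

(a) *$Y$ is stationary, centered and independent of $U$, and $\mu*Y=0$.*

(b) *$\bar X_t=EX_0+\int g(t-u)\,dL_u$ for some $g\in\mathbb L$.*

*Proof.* Let $\tau'_t$ be the shift isometry of $L^1(\sigma(X))$. Since $U=\mu*X$, we have $\tau'_tU_s=U_{s+t}=\tau_tU_s$. So $\tau'_t$ and $\tau_t$ agree on $L^1(\sigma(U))$, and $\tau'_t$ commutes with conditioning on $\sigma(U)$. It follows that
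$$\bar X_t=\tau_t\bar X_0,\qquad Y_t=\tau'_tY_0.$$
Both processes are stationary, and like $X$ they are uniformly continuous in $L^1$. Conditioning the equation gives $\mu*\bar X=U$, and hence $\mu*Y=0$.

**(a)** Only independence remains to be proved. Let $G$ be Lipschitz with $|G|\le\frac12$, and put
$$\Gamma=G(Y_{t_1},\dots,Y_{t_r}),\qquad A=E[\Gamma\mid\sigma(U)]-E\Gamma,\qquad\zeta=E[A\mid\mathcal F_T].$$
The variables $\zeta_j=\tau_{jT}\zeta$ are independent, centered and bounded by $1$. For every $j$,
$$EA^2=E[A\Gamma]=E[(\tau_{jT}A)(\tau'_{jT}\Gamma)]\le E[\zeta_j\,\tau'_{jT}\Gamma]+E|A-\zeta|.$$
Average over $j$ and apply Lemma 7 to $Y$. This gives $EA^2\le E|A-E[A\mid\mathcal F_T]|$. The right side tends to $0$ as $T\to\infty$, because $A$ is $\sigma(L)$-measurable. So $A=0$ for all choices of $G$ and $t_1,\dots,t_r$, which proves independence.

**(b)** Fix $T$. Let $\mathcal H_T\subset L^1(\mathcal F_T)$ be the closed span of the constants and the coordinates of the increments of $L$ within $[-T/2,T/2]$. Let $\zeta\in L^\infty(\mathcal F_T)$ annihilate $\mathcal H_T$, with $|\zeta|\le1$. We claim that
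$$E[\zeta\bar X_0]=0.\tag{9}$$

Enlarge the probability space by i.i.d. variables $(\xi_j)_{j\in\mathbb Z}$, uniform on $[-1,1]$ and independent of everything else. Define
$$\epsilon_j=\operatorname{sign}(\tau_{jT}\zeta-\xi_j),\qquad\mathcal E=\sigma(\epsilon_j:j\in\mathbb Z).$$
Then $E[\epsilon_j\mid L]=\tau_{jT}\zeta$. Since $E\zeta=0$, the $\epsilon_j$ are i.i.d. symmetric signs.

Let $D$ be a coordinate of an increment of $L$ within the block $jT+[-T/2,T/2]$. The pair $(D,\epsilon_j)$ is independent of the other signs, so
$$E[D\mid\mathcal E]=ED+\epsilon_jE[D\epsilon_j]=\epsilon_jE[D\,\tau_{jT}\zeta]=0.$$
Such variables $D$ span a dense subspace of $\mathcal H$. Therefore $E[\,\cdot\mid\mathcal E]$ vanishes on $\mathcal H$.

Put $W_t=E[\bar X_t-EX_0\mid\mathcal E]$. This process is bounded and uniformly continuous in $L^1$, and
$$(\mu*W)_t=E[U_t-EU_0\mid\mathcal E]=0.$$
Shifting $L$ by $T$ and $(\xi_j)$ by one index preserves their joint law and preserves $\mathcal E$. So the pairs $(\epsilon_j,W_{jT})$ are identically distributed. Lemma 7, applied to $W$ and $(\epsilon_j)$, then gives $E[\epsilon_0G(W_0)]=0$ for every bounded Lipschitz $G$. Taking truncated coordinate functions for $G$ and passing to the limit, we obtain
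$$0=E[\epsilon_0W_0]=E[\epsilon_0\bar X_0]=E[\zeta\bar X_0].$$
This is (9).

By the Hahn–Banach theorem, (9) shows that every coordinate of $E[\bar X_0\mid\mathcal F_T]$ lies in $\mathcal H_T\subset\mathbb R+\mathcal H$. Letting $T\to\infty$ gives $\bar X_0-EX_0\in\mathcal H^d$. Now use (8) and $\bar X_t=\tau_t\bar X_0$. ∎

### 5.3. Completion of the proof

The function
$$\lambda\mapsto\det\Big(I-\int_0^\infty e^{-\lambda t}\kappa(t)\,dt\Big)$$
is bounded and continuous on $\operatorname{Re}\lambda\ge0$ and analytic in the interior. It tends to $1$ as $\lambda\to+\infty$, so it is not identically zero. By the boundary uniqueness theorem for bounded analytic functions, its boundary zeros form a null set. Thus $\det\hat\mu_\eta\ne0$ and $\det H\ne0$ almost everywhere.

*Uniqueness of $g$.* The difference $g_0\in L^1+L^2$ of two solutions of (ii) satisfies $H\hat g_0=0$ a.e. Hence $g_0=0$.

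*Sufficiency.* For any $m\in\mathbb R^d$ and $g\in\mathbb L$, put
$$X^\circ_t=m+\int g(t-u)\,dL_u,\qquad\Lambda(t)=g(t)-\theta(t)-\int_0^t(\eta*g)(u)\,du.$$
For $X^\circ$, the left side of (1) minus the right side equals
$$-(t-s)\big(\eta([0,\infty))m+b\big)+\int[\Lambda(t-u)-\Lambda(s-u)]\,dL_u.$$
By (8), this vanishes for all $s<t$ exactly when $m$ satisfies (i) and $\Lambda$ is a.e. constant. So $X^\circ$ solves (1) if and only if $m$ and $g$ satisfy (i) and (ii).

*Necessity.* Let $X$ be an integrable stationary solution. By Lemma 5, $\mu_\eta*X=U$. We have $U_t=\tau_tU_0$ and
$$U_0-b=-\int_0^\infty e^{-u}(Z_{-u}+bu)\,du\in\mathcal H^d.$$
Proposition 8 gives the decomposition (3), with $Y$ independent of $\sigma(U)=\sigma(Z)$. By Lemma 5, $Y$ solves the homogeneous equation and $\bar X$ solves (1). By the preceding paragraph, (i) and (ii) hold.

*Every process (3) is a stationary solution.* Apply the necessity argument to $X^\circ$. Uniqueness of $g$ gives $X^\circ_t=E[X^\circ_t\mid\sigma(Z)]$, so $X^\circ$ is $\sigma(Z)$-measurable. If $Y$ is as in the theorem, then $X^\circ$ and $Y$ are independent stationary processes. Their sum is therefore stationary, and it solves (1). It is $\sigma(Z)$-measurable only if $Y=0$. ∎

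### 5.4. Proof of Corollary 3

Here $\theta=B1_{[0,\infty)}$, so (ii) says that $\hat g=H^{-1}B$ for some $g\in\mathbb L$. Such a $g$ satisfies $g=\gamma B+\kappa*g$. Since $\kappa\in L^1\cap L^2$ and $g\in L^1+L^2$, it follows that $g\in L^2$. For $g\in L^2$, membership in $\mathbb L$ is equivalent to (4). This proves the general criterion.

In (a), condition (4) is automatic. In (b), $\mathbb L=L^\alpha$.

In (c), sufficiency is Theorem 1(a). For necessity, the bound $|e^{ix}-1|\le\sqrt{2|x|}$ shows that $H$ is locally Hölder continuous of order $1/2$. Near a zero $y_0$ we would have $|H(y)|^{-2}\ge c/|y-y_0|$, which is not integrable.

To see that $1/2$ is optimal, let $0<a<\beta<1/2$. Write $(1-z)^\beta=1-\sum_{n\ge1}c_nz^n$, where $0<c_n\le Cn^{-1-\beta}$, and put
$$\eta=-\delta_0+\sum_{n\ge1}c_n\gamma^{*(n-1)},\qquad \gamma^{*0}=\delta_0.$$
By Jensen's inequality, $\int v^a|\eta|(dv)\le\sum c_nn^a<\infty$. Also
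$$H(y)=(1+iy)\Big(1-\frac1{1+iy}\Big)^\beta,\qquad|H(y)|^2=|y|^{2\beta}(1+y^2)^{1-\beta}.$$
So $H(0)=0$, yet by (a) an integrable stationary solution exists for Brownian noise. ∎

This example is of the fractional type introduced in [4].

**Remark (the level model).** The second model of [1] is $X_t=(\phi*X)_t+\int\theta(t-u)\,dL_u$, with $\phi$ finite on $(0,\infty)$ and $\theta\in\mathbb L$. The boundary uniqueness argument above applies to $\mu=I\delta_0-\phi$. By Proposition 8 and (8), an integrable stationary solution exists if and only if $g-\phi*g=\theta$ for some $g\in\mathbb L$. Section 3 of [1] gives sufficient conditions, for $L$ of finite variance.

## 6. Proof of Theorem 4

We add up sparse periodic processes with nested periods, chosen so that their errors in the equation telescope. Put $p_n=\min(p,1-\frac1{n+2})$ for $n\ge0$.

**The measure.** We choose integers $m_n\ge2^{n+3}$ and weights $w_n>0$ recursively. Set
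$$P_0=1,\qquad P_{n+1}=m_nP_n,\qquad\sigma_n=\sum_{i=0}^{m_n-1}\delta_{iP_n},\qquad\rho_n=w_n(\sigma_n-m_n\delta_0).$$
Start with a smooth $f_0$ that is supported in $[0,1]$ and positive on $(0,1)$. Given $f_n$ and $(m_i,w_i)_{i<n}$, define
$$h_n=f_n'+(1+m_{n-1}w_{n-1})f_n-\sum_{i=0}^{n-2}\rho_i*f_n,\qquad K_n=2^n(1+\|h_n\|_{L^1}),$$
where $m_{-1}w_{-1}=0$. Choose $m_n$ so large that
$$w_n:=(K_n/m_n)^{1/p_n}\quad\text{satisfies}\quad K_nw_n^{1/(n+2)}\le2^{-n}.$$
Finally put $f_{n+1}=h_n/w_n$.

We have $w_n\le1$. For every $q\ge p_n+\frac1{n+2}$, and in particular for $q=1$,
$$m_nw_n^q=K_nw_n^{q-p_n}\le2^{-n}.$$
Hence
$$\eta=-\delta_0+\sum_{n\ge0}\rho_n$$
is finite. For $q\in(p,1]$ and large $n$, $N_q(\rho_n)\le2^{-n}+2^{-nq}$, so $N_q(\eta)<\infty$. Since $\operatorname{Re}\hat\rho_n\le0$, we have $\operatorname{Re}H\ge1$.

**The process.** Let $s_0$ be uniform on $[0,1)$, and let $s_{n+1}=s_n+P_nD_n$, where $D_n$ is uniform on $\{0,\dots,m_n-1\}$ and $s_0,D_0,D_1,\dots$ are independent. Put
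$$\Pi_n=\sum_{l\in\mathbb Z}\delta_{s_n+lP_n},\qquad Y^n=f_n*\Pi_n,\qquad Y=\sum_{n\ge0}Y^n.$$
The phase $s_n$ is uniform modulo $P_n$ and determines $\Pi_0,\dots,\Pi_n$. So the $Y^n$ are jointly stationary. Each $Y^n$ is smooth, bounded and $P_n$-periodic.

Periodicity gives $\rho_i*Y^n=0$ for $i\ge n$. Also $\sigma_{n-1}*\Pi_n=\Pi_{n-1}$. By the definitions of $h_n$ and $f_n$,
$$(Y^n)'-\eta*Y^n=h_n*\Pi_n-h_{n-1}*\Pi_{n-1},\tag{10}$$
where the last term is absent for $n=0$.

**Local finiteness.** Put $\ell_0=1$, and $\ell_n=P_0+\dots+P_{n-1}\le2P_{n-1}$ for $n\ge1$. By induction, $h_n$ and $f_{n+1}$ are supported in $[0,\ell_n]$. Let
$$A_n=[0,\ell_n]+s_n+P_n\mathbb Z.$$
Both $Y^n$ and $h_n*\Pi_n$ vanish outside $A_n$.

For $n\ge1$, the bounded function $|\eta|*|Y^n|$ vanishes outside $A_n\cup A_{n-1}$. Indeed, $Y^n$ is supported in $[0,\ell_{n-1}]+s_n+P_n\mathbb Z$. The atoms of $\sigma_{n-1}$ translate this set into $A_{n-1}$, and the atoms of every other $\sigma_i$ translate it into $A_n$.

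For a compact interval $J$ and $n\ge1$,
$$\mathbb P(A_n\cap J\ne\emptyset)\le\frac{\ell_n+|J|}{P_n}\le\frac{2+|J|}{m_{n-1}}\le(2+|J|)\,2^{-n-2}.\tag{11}$$
By Borel–Cantelli, almost surely every compact interval meets only finitely many $A_n$. So $Y$ is a stationary process with smooth paths, and $|\eta|*|Y|$ is locally bounded. Summing (10) over $n$ gives $Y'=\eta*Y$.

We have $Y^0_0>0$ a.s. By (11) with $J=\{0\}$, all other terms vanish at $0$ with probability at least $1/2$. Hence $Y\ne0$.

**Moments.** Let $R_n=\int_0^1|Y^{n+1}_t|\,dt$. Then $R_n\le\|h_n\|_{L^1}/w_n$, and $\mathbb P(R_n\ne0)\le3/m_n$ by (11). Therefore
$$ER_n^{p_n}\le\frac{3\|h_n\|_{L^1}^{p_n}}{m_nw_n^{p_n}}\le3\cdot2^{-n}.$$
If $0<r\le p$ and $r<1$, then $r\le p_n$ for large $n$. For such $n$,
$$ER_n^r\le\mathbb P(R_n\ne0)+ER_n^{p_n}\le4\cdot2^{-n}.$$
Subadditivity of $M_r$ gives $M_r(Y)<\infty$. ∎
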